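\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Finite range Calder\'on formulas]{Finite range Calder\'on formulas on metric measure spaces with sub-Gaussian heat kernel estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under Gaussian heat kernel estimates, the wave equation supplies a Calder\'on reproducing formula whose kernels are compactly supported at every scale. This tool is missing on fractals and for operators of higher order. We show that the formula survives: on a doubling space, every non-negative self-adjoint operator with sub-Gaussian $L^2$ off-diagonal estimates has an exact, positive, finite range Littlewood--Paley decomposition at its own anomalous scaling. For local operators, such a decomposition of the Green form is equivalent to the off-diagonal estimates. We deduce finite range decompositions of Gaussian free fields on fractals with optimal variances, and the $H^p-L^p$ boundedness of Riesz transforms for $0<p\le2$, with no pointwise or positivity assumption. We also cut off smooth functions on Sierpi\'nski carpets without loss of regularity.
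\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Calder\'on's reproducing formula, which dates from the 1960s, writes a function as a superposition of smooth oscillating pieces, one for each scale. Much of the real variable theory of Hardy spaces rests on the fact that these pieces can be produced by compactly supported kernels; see for instance \cite{CMS85}.

For a non-negative self-adjoint operator $L$ on a metric measure space, compact supports come from the wave equation. By \cite{Si04,CS08}, the Gaussian Davies--Gaffney estimate is equivalent to the finite propagation speed of $\cos(t\sqrt L)$. Hence, for a suitable even function $\varphi$, the operator $\Phi_t=\varphi(t\sqrt L)$ moves supports by at most $t$, and
\begin{equation}\label{gauss}
f=\int_0^\infty\Theta_t\Theta_t^*f\,\frac{dt}t,\qquad \Theta_t=(t^2L)^\alpha\Phi_t,
\end{equation}
for $f$ orthogonal to the kernel of $L$. Such operators underlie Sikora's theorem on Riesz transforms \cite{Si04} and the Hardy space theory of Hofmann, Lu, Mitrea, Mitrea and Yan \cite{HLMMY11}.

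For $\alpha=1/2$, formula \eqref{gauss} splits $L^{-1}$ into positive operators of finite range. Equivalently, it splits the Gaussian free field into independent fields with finite range of dependence. Decompositions of this kind were constructed by Brydges, Guadagni and Mitter \cite{BGM04}, and extended in \cite{BT06,AKM13}, by averaging Poisson kernels. Bauerschmidt \cite{Ba13} derived them from the wave equation, and Schweiger \cite{Sc22} obtained finite range square roots under similar propagation assumptions. Both \cite{BGM04} and \cite{Ba13} ask which covariances admit a finite range decomposition.

On fractals, heat takes a time $\rho(r)$ different from $r^2$ to cover a distance $r$, and the wave equation no longer helps. On the Sierpi\'nski gasket its speed is infinite \cite{Le11}. On fractal manifolds its speed is finite, but it gives the wrong scaling, as the counterexamples of Chen \cite{Ch16} show. The Hardy spaces of Kunstmann and Uhl \cite{KU15} and of Chen \cite{Ch16} were therefore built from kernels with tails. Even cutting off a smooth function is a problem in this setting. Rogers, Strichartz and Teplyaev \cite{RST09} solved it on post-critically finite fractals, but on spaces such as the Sierpi\'nski carpet their method loses regularity.

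In this paper we prove \eqref{gauss}, with $\rho(t)$ in place of $t^2$, assuming only volume doubling and an $L^2$ off-diagonal estimate. The operators $\Phi_t$ cannot in general be functions of $L$, so they have to be constructed differently.

Section 3 contains the construction. We first approximate the heat semigroup by smoothing operators of finite range; this step is an operator version of the iteration used in \cite{RST09} to produce smooth bumps. The main difficulty is to pass from approximations to an identity while keeping both positivity and finite range. We hand the error made at each scale to the next one, where a Newton step absorbs it, and we solve for all scales at once by a fixed point argument. As in Dritschel's factorization of trigonometric polynomials \cite{Dr04}, strict positivity leaves the necessary room.

In Section 4 we prove the converse for local operators. Section 5 treats Gaussian fields and smooth partitions. In Section 6 we return to Hardy spaces and Riesz transforms.

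\medskip
\noindent{\bf Notation.} We write $u\lesssim v$ if $u\le Cv$ with $C$ independent of the relevant parameters, and $u\simeq v$ if also $v\lesssim u$. The symbol $\norm\cdot$ stands for the $L^2$ norm and for the operator norm on $L^2$. We put $V(x,r)=\mu(B(x,r))$ and $E^{(r)}=\{x:d(x,E)\le r\}$. Functions are said to vanish on a set when they do so almost everywhere.

\subsection{The setting}
Let $(M,d)$ be a metric space with a Borel measure $\mu$ such that
\begin{equation}\label{D}\tag{$D$}
0<V(x,2r)\lesssim V(x,r)<\infty,\qquad x\in M,\ r>0.
\end{equation}
We fix $\nu>0$ with $V(x,R)\lesssim(R/r)^\nu V(x,r)$ for $r\le R$. A scale function is a map $\rho:(0,\infty)\to(0,\infty)$ satisfying, for some $1<\beta_1\le\beta_2$,
\begin{equation}\label{rho}
(R/r)^{\beta_1}\le\rho(R)/\rho(r)\le(R/r)^{\beta_2},\qquad 0<r\le R.
\end{equation}
It is a locally Lipschitz increasing bijection, and $\rho'(t)/\rho(t)\simeq1/t$ almost everywhere. In \cite{Ch16}, $\rho(r)$ is $r^{\beta_1}$ for $r<1$ and $r^{\beta_2}$ for $r\ge1$. We abbreviate $\rho_j=\rho(4^j)$.

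Let $L$ be a non-negative self-adjoint operator on $L^2(M)$, and let $H^2(M)$ be the closure of its image. For $f\in\operatorname{Im}L^\alpha$, we denote by $L^{-\alpha}f$ the preimage of $f$ in $H^2(M)$. Our main hypothesis is the Davies--Gaffney estimate
\begin{equation}\label{DG}\tag{$DG_\rho$}
\norm{\one_{B(x,r)}e^{-\rho(r)L}\one_{B(y,r)}}\lesssim e^{-c\,d(x,y)/r},\qquad x,y\in M,\ r>0.
\end{equation}
It is implied by the estimate of the same name in \cite{Ch16}, and is in fact equivalent to it (Remark \ref{improve}). It is also implied by the pointwise heat kernel bound
\begin{equation}\label{UE}\tag{$U\!E_\rho$}
|p_{\rho(r)}(x,y)|\lesssim V(x,r)^{-1}e^{-c\,d(x,y)/r}.
\end{equation}

\subsection{Definitions}
\begin{defn}
A bounded operator $T$ has \emph{range at most $R$} if $\one_ET\one_F=0$ for all Borel sets with $d(E,F)>R$. Equivalently, $Tf$ vanishes outside $F^{(R)}$ whenever $f$ vanishes outside $F$.
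\end{defn}
The operators of range at most $R$ form a closed subspace, stable under adjoints. Ranges add under composition.

\begin{defn}
The \emph{form of $L$ is local} if $\langle L^{1/2}u,L^{1/2}v\rangle=0$ whenever $u,v\in\D(L^{1/2})$ are supported at positive distance from each other. We call $L$ \emph{local} if, in addition, $Lu$ vanishes on every open set on which $u\in\D(L)$ vanishes.
\end{defn}

For a function $F$ on $M\times(0,\infty)$, set
\[
\mathcal AF(x)=\Big(\int_0^\infty\!\!\int_{B(x,t)}|F(y,t)|^2\frac{d\mu(y)}{V(x,t)}\frac{dt}t\Big)^{1/2}.
\]
\begin{defn}[\cite{Ch16}, for $p\ge1$]
Let $Qf(y,t)=\rho(t)Le^{-\rho(t)L}f(y)$. For $0<p\le2$, the Hardy space $H^p_{L,\rho}(M)$ is the completion of $\{f\in H^2(M):\mathcal AQf\in L^p\}$ for the quasi-norm $\norm f_{H^p_{L,\rho}}=\norm{\mathcal AQf}_p$.
\end{defn}

\subsection{Main results}
Our main theorem is the following.

\begin{thm}\label{main}
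Assume \eqref{D} and \eqref{DG}. Let $\alpha>0$ and let $N>\alpha$ be an integer. There are operators $\Phi_j:L^2(M)\to\D(L^N)$, $j\in\Z$, such that
\begin{enumerate}
\item $\Phi_j$ has range at most $4^j$;
\item $\norm{(I+\rho_jL)^N\Phi_j}\le C$;
\item the operators $\Theta_j=(\rho_jL)^\alpha\Phi_j$ satisfy
\[
f=\sum_{j\in\Z}\Theta_j\Theta_j^*f,\qquad\norm f^2=\sum_{j\in\Z}\norm{\Theta_j^*f}^2,\qquad f\in H^2(M).
\]
\end{enumerate}
The constant $C$ depends only on $\alpha,N,\beta_1,\beta_2$ and the constants in \eqref{D} and \eqref{DG}. If $\alpha$ is an integer, then $\Theta_j$ also has range at most $4^j$. If $L$ is real, the $\Phi_j$ can be taken real.
\end{thm}

The order of smoothness $N$ is arbitrary but finite. An equivalent form of (3) is
\begin{equation}\label{green}
\norm{L^{-\alpha}f}^2=\sum_{j\in\Z}\rho_j^{2\alpha}\norm{\Phi_j^*f}^2,\qquad f\in\operatorname{Im}L^\alpha.
\end{equation}

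The next result is a sub-Gaussian counterpart of the equivalence between Davies--Gaffney estimates and finite propagation speed. It also answers the question of \cite{BGM04,Ba13} within one natural class, that of Green forms of local operators and decompositions with a prescribed scaling.

\begin{thm}\label{char}
Assume \eqref{D} and let $L$ be injective. The following are equivalent.
\begin{enumerate}
\item[(a)] $L$ satisfies \eqref{DG}.
\item[(b)] $L$ is local, and there are operators $C_j$ of range at most $4^j$ with
\[
0\le C_j\le C\rho_j(I+\rho_jL)^{-4},\qquad\norm{L^{-1/2}f}^2=\sum_{j\in\Z}\langle C_jf,f\rangle\quad(f\in\operatorname{Im}L^{1/2}).
\]
\item[(c)] The form of $L$ is local, and for every $r>0$ there is a self-adjoint operator $T_r$ of range at most $r$ with
\[
c\,(I+\rho(r)L)^{-1}\le T_r\le C\,(I+\rho(r)L)^{-1}.
\]
\end{enumerate}
\end{thm}

The comparison in (c) only involves the form up to equivalence. This gives a stability property, for operators of any order.

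\begin{cor}\label{stab}
Assume \eqref{D} and \eqref{DG}, and let $k\ge1$ be an integer. Let $L'$ be a non-negative self-adjoint operator whose form is local, has domain $\D(L^{k/2})$, and satisfies $\norm{L'^{1/2}u}\simeq\norm{L^{k/2}u}$. Then $L'$ satisfies $(DG_{\rho^k})$.
\end{cor}

For Dirichlet forms, stability of pointwise sub-Gaussian bounds is known through cutoff Sobolev inequalities \cite{BB04,AB15}. Corollary \ref{stab} uses no Markov property. It covers, for instance, the plate energy $\int a|Lu|^2d\mu$ on a carpet, for any measurable $a\simeq1$.

We turn to applications. The case $\alpha=1/2$ of the first one is the Gaussian free field.

\begin{thm}\label{gff}
Assume \eqref{D} and \eqref{UE}, with $p_t$ real and continuous on $M\times M$. Let $\alpha>0$, and let $W_j$, $j\in\Z$, be independent white noises on $(M,\mu)$. There are real kernels $\phi_j$, vanishing for $d(x,y)>4^j$, such that the fields $X_j(x)=\int\phi_j(x,y)\,W_j(dy)$ are continuous in mean square,
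\[
\mathbb E\,X_j(x)^2\lesssim\frac{\rho(4^j)^{2\alpha}}{V(x,4^j)},
\]
and $\sum_jX_j$ is the centred Gaussian field with covariance $L^{-2\alpha}$.
\end{thm}

These variances are optimal in the standard examples; see Remark \ref{optimal}. The second application removes the loss of regularity in \cite{RST09}.

\begin{thm}\label{part}
Assume \eqref{D} and \eqref{DG}, and let $r>0$. There are linear operators $\chi_E$, indexed by the Borel sets $E\subset M$, such that for all $s>0$ and $u\in\D(L^s)$:
\begin{enumerate}
\item $\chi_Eu$ vanishes outside $E^{(r)}$;
\item $\norm{(I+\rho(r)L)^s\chi_Eu}\le C_s\norm{(I+\rho(r)L)^su}$;
\item $u=\sum_i\chi_{E_i}u$ in $\D(L^s)$, for every countable Borel partition $(E_i)$ of $M$.
\end{enumerate}
\end{thm}

Thus, on a compact Sierpi\'nski carpet, every function in $\bigcap_k\D(L^k)$ is a sum of functions of the same class subordinate to any given open cover.

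Finally we consider Riesz transforms. Let $\mathsf D$ be a linear map from $\D(L^\alpha)$ to the $L^2$ sections of a Hermitian bundle over $M$. Suppose that $\norm{\mathsf Du}\le\norm{L^\alpha u}$, and that $\mathsf Du$ vanishes on every open set on which $u$ vanishes. Then $\mathsf DL^{-\alpha}$ extends to a contraction on $H^2(M)$.

\begin{thm}\label{riesz}
Let $M$ be unbounded, and assume \eqref{D} and \eqref{DG}. For every $\alpha>0$ and every $\mathsf D$ as above, $\mathsf DL^{-\alpha}$ is bounded from $H^p_{L,\rho}(M)$ to $L^p$ for all $0<p\le2$.
\end{thm}

\begin{rem}
Theorem 1.9 of \cite{Ch16} is the case $p=1$, $\alpha=1/2$, $\mathsf D=\nabla$, on a manifold with pointwise heat kernel bounds. Like \cite{CCFR17} and the recent proof of the Coulhon--Duong conjecture \cite{CJLL26}, it relies on the positivity of the heat semigroup. Theorem \ref{riesz} is closer to the Gaussian result of \cite{Si04}. Whenever $H^p_{L,\rho}=L^p$, for example under the hypotheses of \cite[Theorem 1.6]{Ch16}, it gives $L^p$ boundedness.
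\end{rem}

\section{Preliminaries}

\subsection{Examples and first consequences of the off-diagonal estimate}
\begin{ex}
Fractal manifolds and the cable systems of fractal graphs satisfy \eqref{UE} with $\beta_1=2<\beta_2$; see \cite[Section 2.1]{Ch16} and \cite{BB04}.
\end{ex}
\begin{ex}
The Laplacian of a generalized Sierpi\'nski carpet satisfies \eqref{DG} with $\rho(r)=r^\beta$, where $\beta$ is the walk dimension \cite{BB99}.
\end{ex}
\begin{ex}
Self-adjoint homogeneous elliptic operators of order $2k$ on $\R^n$, in divergence form with bounded measurable coefficients, satisfy \eqref{DG} with $\rho(r)=r^{2k}$; see \cite{Da95,KU15}.
\end{ex}

\begin{lem}\label{trunc}
Assume \eqref{D} and \eqref{DG}. For all $r,R>0$ there is an operator $X$ of range at most $R$ such that
\begin{equation}\label{approx}
\norm{e^{-\rho(r)L}-X}\le Ce^{-cR/r}.
\end{equation}
Moreover, $L$ is local.
\end{lem}
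\begin{proof}
If $R\le4r$, take $X=0$. Otherwise let $(x_a)$ be a maximal $r$-separated set, and let $(Q_a)$ be a Borel partition of $M$ with $Q_a\subset B(x_a,r)$. Put
\[
X=\sum_{d(x_a,x_b)\le R/2}\one_{Q_a}e^{-\rho(r)L}\one_{Q_b}.
\]
Its range is at most $R/2+2r\le R$. By \eqref{D}, a ball of radius $sr$, $s\ge1$, contains $O(s^\nu)$ points $x_b$. Schur's test and \eqref{DG} give \eqref{approx}.

By \eqref{approx} and \eqref{rho}, $\norm{\one_Ee^{-tL}\one_F}=o(t)$ as $t\to0$ whenever $d(E,F)>0$. Locality follows, since $Lu=\lim t^{-1}(u-e^{-tL}u)$ on $\D(L)$ and $\langle L^{1/2}u,L^{1/2}v\rangle=\lim t^{-1}\langle u-e^{-tL}u,v\rangle$ on $\D(L^{1/2})$.
\end{proof}

We will often use the following consequence of locality: if $T$ has range at most $R$ and maps $L^2$ into $\D(L^k)$, with $k$ an integer, then $L^kT$ has range at most $R$.

\subsection{Tent spaces}
The space $T^p$ is defined by $\norm F_{T^p}=\norm{\mathcal AF}_p<\infty$. By \eqref{D}, $\norm F_{T^2}^2\simeq\iint|F|^2d\mu\,dt/t$. For $p\le1$, a $T^p$-atom is a function $A$ supported in $B\times(0,r]$, for a ball $B$ of radius $r$, with $\norm A_{T^2}\le\mu(B)^{1/2-1/p}$.

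\begin{prop}[\cite{CMS85,Ru07,Am14}]\label{tent}
Let $M$ be unbounded and satisfy \eqref{D}.
\begin{enumerate}
\item If $0<p\le1$, every $F\in T^p$ can be written $F=\sum\lambda_nA_n$ in $T^p$, where the $A_n$ are atoms and $\sum|\lambda_n|^p\lesssim\norm F_{T^p}^p$.
\item For $1<p<2$, $T^p$ is the complex interpolation space $[T^1,T^2]_\theta$, where $1/p=1-\theta/2$.
\end{enumerate}
\end{prop}

If also $F\in T^2$, the series in (1) can be made to converge in $T^2$. It suffices to replace $\lambda_nA_n$ by $F|\lambda_nA_n|/\sum_k|\lambda_kA_k|$, which has smaller modulus, and to use dominated convergence.

\section{The finite range decomposition}
In this section we assume \eqref{D} and \eqref{DG} and prove Theorem \ref{main}.

\subsection{Smooth approximation of the heat semigroup}
The operator $X$ of Lemma \ref{trunc} has no smoothness. We recover it by composing infinitely many truncations, following the idea of \cite{RST09}.

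\begin{prop}\label{smooth}
For $t=\rho(r)$ and $R>0$ there is an operator $P_{t,R}$ of range at most $R$ such that
\[
\norm{(tL)^k(e^{-tL}-P_{t,R})}\le C_ke^{-cR/r},\qquad k=0,1,2,\dots
\]
\end{prop}
\begin{proof}
If $R\le r$, take $P_{t,R}=0$. Otherwise put $q=2^{1/(2\beta_2)}$, $t_n=2^{-n}t$ and $R_n=(q-1)q^{-n}R$. Then $\sum_{n\ge1}R_n=R$, and $\rho^{-1}(t_n)\le q^{-2n}r$ by \eqref{rho}. Lemma \ref{trunc} provides $X_n$ of range at most $R_n$ with
\[
\varepsilon_n:=\norm{e^{-t_nL}-X_n}\le C\exp(-cq^nR/r).
\]
Let $Y_0=I$, $Y_n=X_nY_{n-1}$ and $Z_n=e^{-t_nL}Y_n$. The range of $Y_n$ is at most $R$, and $\norm{Y_n}\le\prod_i(1+\varepsilon_i)\le C$. We have $Z_0=e^{-tL}$ and, since $t_{n-1}=2t_n$,
\[
Z_{n-1}-Z_n=e^{-t_nL}(e^{-t_nL}-X_n)Y_{n-1}.
\]
Therefore
\[
\sum_{n\ge1}\norm{(tL)^k(Z_{n-1}-Z_n)}\le C_k\sum_{n\ge1}2^{nk}\varepsilon_n\le C_k'e^{-cR/r}.
\]
So $Z_n$ converges in norm to an operator $P_{t,R}$ satisfying the stated bounds. Finally, $\norm{Z_n-X_nY_n}\le C\varepsilon_n\to0$, and $X_nY_n$ has range at most $R+R_n$. Hence $P_{t,R}$ has range at most $R$.
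\end{proof}

\begin{cor}\label{frac}
For real $\gamma>0$, $t>0$ and $\delta=d(E,F)>0$,
\[
\norm{\one_EL^\gamma e^{-tL}\one_F}\lesssim\rho(\delta)^{-\gamma}.
\]
\end{cor}
\begin{proof}
Let $n>\gamma$ be an integer. As $L^nP_{s,\delta/2}$ has range at most $\delta/2$,
\[
\norm{\one_EL^ne^{-sL}\one_F}\lesssim s^{-n}e^{-c\delta/\rho^{-1}(s)}\lesssim(s+\rho(\delta))^{-n}.
\]
Insert this in $L^\gamma e^{-tL}=\Gamma(n-\gamma)^{-1}\int_0^\infty s^{n-\gamma-1}L^ne^{-(s+t)L}ds$.
\end{proof}

The next lemma approximates operators which need not be smoothing, with an error that is smoothing on both sides.

\begin{lem}\label{laplace}
Let $h(\lambda)=\int_0^\infty w(\tau)e^{-\tau\lambda}d\tau$, with $w\in L^1(0,\infty)$ real. Let $N\ge1$ be an integer and $\eta>0$. There is $R\ge1$ such that, for every $r>0$, some self-adjoint $X$ of range at most $Rr$ satisfies
\[
h(\rho(r)L)-X=\Lambda^{-1}Y\Lambda^{-1},\qquad\norm Y\le\eta,\qquad\text{where }\Lambda=(I+\rho(r)L)^N.
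\]
\end{lem}
\begin{proof}
Fix $R\ge1$ and $r>0$. For $\tau>0$, let $t=\tau\rho(r)/2$, $P=P_{t,Rr/2}$ and $X_\tau=PP^*$. Then $X_\tau$ has range at most $Rr$, and
\[
e^{-\tau\rho(r)L}-X_\tau=(e^{-tL}-P)e^{-tL}+P(e^{-tL}-P)^*.
\]
By \eqref{rho}, $\rho^{-1}(t)\le\sigma(\tau)r$, where $\sigma(\tau)=\max(\tau^{1/\beta_1},\tau^{1/\beta_2})$. Proposition \ref{smooth} shows that $e^{-\tau\rho(r)L}-X_\tau=\Lambda^{-1}Y_\tau\Lambda^{-1}$ with
\[
\norm{Y_\tau}\le\delta_R(\tau):=C(1+1/\tau)^{2N}e^{-cR/\sigma(\tau)}.
\]
The map $\tau\mapsto\Lambda^2e^{-\tau\rho(r)L}$ is norm continuous, and $\delta_R$ is continuous and positive. At the cost of replacing $\delta_R$ by $2\delta_R$, we may therefore take $\tau\mapsto X_\tau$ measurable and countably valued. Put $X=\int w(\tau)X_\tau\,d\tau$. Then $\norm Y\le2\int|w|\delta_R$. The functions $\delta_R$ do not depend on $r$, are uniformly bounded for $R\ge1$, and tend to $0$ pointwise as $R\to\infty$. We conclude by dominated convergence.
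\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\Lambda_j=(I+\rho_jL)^N$. If $X=\rho_j^{2\alpha}\Lambda_j^{-1}Y\Lambda_j^{-1}$ with $Y$ bounded, then $Y$ is unique, and we denote it by $[X]_j$. Since $\norm{\Lambda_j\Lambda_{j-1}^{-1}}\le4^{N\beta_2}$, the existence of $[X]_{j-1}$ implies that of $[X]_j$, and
\begin{equation}\label{kappa}
\norm{[X]_j}\le\kappa\norm{[X]_{j-1}},\qquad\kappa=4^{2N\beta_2}.
\end{equation}

\medskip
\noindent\emph{Step 1. A decomposition with tails.}
Let $c_0^{-1}=\int_0^\infty u^{2\alpha-1}(1+u)^{-2N}du$, which is finite because $N>\alpha$. Define
\[
\Sigma_j=c_0\int_0^{\rho_j}t^{2\alpha-1}(I+tL)^{-2N}dt=\rho_j^{2\alpha}h(\rho_jL),\qquad h(\lambda)=c_0\int_0^1\frac{u^{2\alpha-1}\,du}{(1+u\lambda)^{2N}}.
\]
The function $h$ is the Laplace transform of a positive integrable function. By the spectral theorem,
\begin{equation}\label{limit}
\lim_{k\to+\infty}\langle\Sigma_kL^\alpha f,L^\alpha f\rangle=\norm f^2,\qquad f\in H^2(M)\cap\D(L^\alpha).
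\end{equation}
Let $G_j=(I+\rho_jL)^{-1}$ and $q_j=\rho_{j-1}/\rho_j\in[4^{-\beta_2},4^{-\beta_1}]$. Then
\[
A_j:=[\Sigma_j-\Sigma_{j-1}]_j=a(q_j,G_j),\qquad a(q,g)=c_0\int_q^1\frac{u^{2\alpha-1}\,du}{(u+(1-u)g)^{2N}}.
\]
The function $a$ is continuous and strictly positive on $[4^{-\beta_2},4^{-\beta_1}]\times[0,1]$. In particular, $A_j$ and $A_j^{-1}$ are uniformly bounded.

\medskip
\noindent\emph{Step 2. An approximate solution of finite range.}
We claim that for every $\eta\in(0,1)$ there are $R\ge1$ and operators $\widetilde\Sigma_j=\widetilde\Sigma_j^*$, $\Psi_j$, $W_j$, all of range at most $R4^j$, such that for all $j$
\begin{equation}\label{three}
\norm{[\widetilde\Sigma_j-\Sigma_j]_j}\le\eta,\qquad\norm{\Lambda_j\Psi_j-A_j^{1/2}}\le\eta,\qquad\norm{W_j-A_j^{-1/2}}\le\eta.
\end{equation}
The operator $\widetilde\Sigma_j$ is given by Lemma \ref{laplace}. For the others, approximate $a^{\pm1/2}$ uniformly by real polynomials in $(q,g)$, and then approximate $G_j$ by Lemma \ref{laplace}. This shows that, to any prescribed accuracy, $A_j^{1/2}$ and $A_j^{-1/2}$ are close to operators $Z_j$ and $W_j$ of range $O(4^j)$, uniformly in $j$. Applied to $(1+\lambda)^{-N}$, the same lemma gives $T_j$ of range $O(4^j)$ with $\norm{\Lambda_jT_j-I}$ as small as we wish. Taking $\Psi_j=T_jZ_j$ proves the claim.

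Put $B_j=\widetilde\Sigma_j-\widetilde\Sigma_{j-1}$ and $U_j=\Lambda_j\Psi_j$. By \eqref{kappa} and \eqref{three}, $\norm{[B_j]_j-A_j}\le(1+\kappa)\eta$. Hence there is $C_1\ge1$, \emph{independent of $\eta$, $R$ and $j$}, such that
\begin{equation}\label{C1}
\norm{U_j},\norm{W_j}\le C_1,\qquad\norm{[B_j]_j-U_jU_j^*}\le C_1\eta,\qquad\norm{I-U_jW_j^*}\le C_1\eta.
\end{equation}
We now fix
\[
\varepsilon=\frac1{2C_1^2\kappa^2},\qquad\eta=\frac\varepsilon{4C_1\kappa},
\]
together with the corresponding $R$ and the corresponding operators.

\medskip
\noindent\emph{Step 3. Passing the errors to the next scale.}
Let $\mathcal X$ be the set of sequences $E=(E_j)_{j\in\Z}$ of self-adjoint operators such that $E_j$ has range at most $4R\,4^j$ and $\norm{[E_j]_j}\le\varepsilon$. It is a non-empty complete metric space for the distance $\sup_j\norm{[E_j-E_j']_j}$. For $E\in\mathcal X$, set $Y_j=[E_{j-1}]_j$, so that $Y_j=Y_j^*$ and $\norm{Y_j}\le\kappa\varepsilon$. Define
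\[
\Phi_j=\Psi_j+\tfrac12\Lambda_j^{-1}Y_jW_j,\qquad(\mathcal NE)_j=B_j+E_{j-1}-\rho_j^{2\alpha}\Phi_j\Phi_j^*.
\]

We first check the ranges. We have $\Lambda_j^{-1}Y_j=\rho_j^{-2\alpha}(\Lambda_jE_{j-1})^*$. Since $L$ is local, this operator has range at most $4R\,4^{j-1}=R4^j$. Thus $\Phi_j$ has range at most $2R4^j$, and the self-adjoint operator $(\mathcal NE)_j$ has range at most $4R\,4^j$.

Next we check the norms. From $\Lambda_j\Phi_j=U_j+\frac12Y_jW_j$ we get
\begin{align*}
[(\mathcal NE)_j]_j={}&\big([B_j]_j-U_jU_j^*\big)+\tfrac12Y_j(I-W_jU_j^*)+\tfrac12(I-U_jW_j^*)Y_j\\
&-\tfrac14Y_jW_jW_j^*Y_j.
\end{align*}
By \eqref{C1}, the norm of the right-hand side is at most
\[
C_1\eta+C_1\kappa\eta\varepsilon+\tfrac14C_1^2\kappa^2\varepsilon^2\le\varepsilon.
\]
So $\mathcal N$ maps $\mathcal X$ into itself. By the same formula and \eqref{kappa}, its Lipschitz constant is at most $\kappa(C_1\eta+\frac12C_1^2\kappa\varepsilon)\le\frac12$. Let $E$ be the fixed point of $\mathcal N$. The associated operators $\Phi_j$ satisfy $\norm{\Lambda_j\Phi_j}\le2C_1$ and the exact identity
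\begin{equation}\label{tele}
\rho_j^{2\alpha}\Phi_j\Phi_j^*=(\widetilde\Sigma_j-E_j)-(\widetilde\Sigma_{j-1}-E_{j-1}).
\end{equation}

\medskip
\noindent\emph{Step 4. Summation.}
Since $\norm{\widetilde\Sigma_j-E_j}\lesssim\rho_j^{2\alpha}\to0$ as $j\to-\infty$, summing \eqref{tele} gives
\[
\sum_{j\le k}\rho_j^{2\alpha}\Phi_j\Phi_j^*=\Sigma_k+\rho_k^{2\alpha}\Lambda_k^{-1}Y_k'\Lambda_k^{-1},\qquad\norm{Y_k'}\le\eta+\varepsilon\le1.
\]
Let $f\in H^2(M)\cap\D(L^\alpha)$. The operator $\Theta_j=(\rho_jL)^\alpha\Phi_j$ is bounded, and $\Theta_j^*f=\rho_j^\alpha\Phi_j^*L^\alpha f$. Therefore
\[
\Big|\sum_{j\le k}\norm{\Theta_j^*f}^2-\langle\Sigma_kL^\alpha f,L^\alpha f\rangle\Big|\le\norm{(\rho_kL)^\alpha\Lambda_k^{-1}f}^2.
\]
The right-hand side tends to $0$ as $k\to+\infty$, because $N>\alpha$. With \eqref{limit}, we obtain $\sum_j\norm{\Theta_j^*f}^2=\norm f^2$. By density, $f\mapsto(\Theta_j^*f)_j$ is an isometry from $H^2(M)$ to $\ell^2(L^2)$. Each $\Theta_j$ takes values in $H^2(M)$, so (3) follows by polarization.

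To normalize the ranges, choose an integer $l$ with $4^l\ge2R$ and replace $\Phi_j$ by $(\rho_{j-l}/\rho_j)^\alpha\Phi_{j-l}$. This only shifts the index of $\Theta_j$, and (1) and (2) now hold. The statement on integer $\alpha$ follows from locality. If $L$ is real, the whole construction can be carried out with real operators. \qed

\section{Comparison of finite range decompositions and off-diagonal estimates}

\subsection{Equivalence of the two properties}
\begin{proof}[Proof of Theorem \ref{char}]
(a)$\Rightarrow$(b). Locality was shown in Lemma \ref{trunc}. Apply Theorem \ref{main} with $\alpha=1/2$ and $N=2$, put $C_{j+1}=\rho_j\Phi_j\Phi_j^*$, and use \eqref{green}.

\medskip
(b)$\Rightarrow$(c). With $\Lambda_j=(I+\rho_jL)^2$, the upper bound in (b) means that $C_j=\rho_j\Lambda_j^{-1}Y_j\Lambda_j^{-1}$ with $\norm{Y_j}\le C$. Given $r$, choose $J$ with $2\cdot4^J\le r<8\cdot4^J$. Put $A=I+\rho_JL$ and $\Sigma=\sum_{j\le J}C_j$. This operator has range at most $4^J$. Summing the bounds in (b), we find
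\begin{equation}\label{Sigma}
0\le\Sigma\le C\rho_JA^{-1},\qquad\text{hence}\qquad\norm{A^{1/2}\Sigma^{1/2}}^2\lesssim\rho_J.
\end{equation}

Let $Su=u-\Sigma Lu$ for $u\in\D(L)$. We claim that
\begin{equation}\label{S}
\norm{A^{1/2}Su}\lesssim\norm u.
\end{equation}
If $u$ has spectral support in $[0,1/\rho_J]$, this follows from \eqref{Sigma}. Suppose that $u$ has spectral support in $(1/\rho_J,\infty)$. For $j>J$,
\[
\norm{A^{1/2}C_jLu}\lesssim\norm{\rho_jL\Lambda_j^{-1}u}\le(\rho_J/\rho_j)\norm u.
\]
By polarization of (b), $\sum_j\langle C_jLu,g\rangle=\langle u,g\rangle$ for all $g$ in the dense subspace $\operatorname{Im}L^{1/2}$. So $Su=\sum_{j>J}C_jLu$, and \eqref{S} follows by summation.

Thus $S$ extends to $L^2$, the operator $\Sigma$ maps $L^2$ into $\D(L)$, and $S^*=I-L\Sigma$. By locality, $S$ has range at most $4^J$. Put
\[
T_r=\rho_J^{-1}\Sigma+SS^*.
\]
Its range is at most $r$, and $T_r\le CA^{-1}$ by \eqref{Sigma} and \eqref{S}. On the other hand, $f=S^*f+L\Sigma f$ gives
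\[
\norm{A^{-1/2}f}\le\norm{S^*f}+\rho_J^{-1/2}\norm{L^{1/2}\Sigma f}\lesssim\norm{S^*f}+\rho_J^{-1/2}\norm{\Sigma^{1/2}f}.
\]
Hence $A^{-1}\le CT_r$. Since $\rho_J\simeq\rho(r)$, this is (c).

\medskip
(c)$\Rightarrow$(a). This implication does not use injectivity. We begin with a Richardson iteration, as in the classical proofs of decay for inverses of banded operators \cite{DMS84,KY16}. Fix $s>0$ and put $A=I+\rho(s)L$. After multiplying $T=T_s$ by a constant, we have $T=A^{-1/2}ZA^{-1/2}$ with $\delta I\le Z\le I$, where $\delta\in(0,1)$ is independent of $s$. Let $K=A^{-1/2}(I-Z)A^{1/2}$, acting on $\D(L^{1/2})$. For $g\in L^2$,
\[
\langle Ku,g\rangle=\langle u,g\rangle-\langle A^{1/2}u,A^{1/2}Tg\rangle.
\]
Since the form is local, $Ku$ vanishes outside $F^{(s)}$ whenever $u$ vanishes outside $F$. Therefore $K^nT=A^{-1/2}(I-Z)^nZA^{-1/2}$ has range at most $(n+1)s$ and norm at most $(1-\delta)^n$. Moreover $A^{-1}=\sum_{n\ge0}K^nT$.

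Fix $R>0$. Let $\ell$ be a linear functional of norm at most $1$ on the bounded operators, vanishing on those of range at most $R$. The function $\varphi(z)=z\,\ell((z+L)^{-1})$ is holomorphic and bounded by an absolute constant on the sector $|\arg z|<7\pi/8$. The series for $A^{-1}$ shows that
\[
|\varphi(\lambda)|\le Ce^{-cR/s}\qquad\text{for real }\lambda\ge1/\rho(s).
\]
Let $|z|\ge1/\rho(s)$ and $|\arg z|\le3\pi/4$. Seen from $z$, the segment $[|z|,2|z|]$ has harmonic measure bounded below in the sector slit along this segment. By the two constants theorem, $|\varphi(z)|\le Ce^{-cR/s}$, with a smaller $c>0$. Let $\Gamma$ be the boundary of the set of these $z$, oriented upwards. For $s\le r$,
\begin{equation}\label{contour}
|\ell(e^{-\rho(r)L})|=\Big|\frac1{2\pi i}\int_\Gamma e^{\rho(r)z}\varphi(z)\frac{dz}z\Big|\le C\exp\Big(\frac{\rho(r)}{\rho(s)}-\frac{cR}s\Big).
\end{equation}
Take $s=r$ and $\ell(X)=\langle Xf,g\rangle$, where $f$ and $g$ are unit vectors supported at distance more than $R$ from each other. This gives \eqref{DG}.
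\end{proof}

\begin{proof}[Proof of Corollary \ref{stab}]
Apply Lemma \ref{laplace} with $h(\lambda)=(1+\lambda)^{-k}$, $N=k$ and $\eta=1/2$, at the radius $r/R$. We obtain a self-adjoint operator of range at most $r$ which is comparable to $(I+\rho(r)L)^{-k}$. By the hypothesis on the forms, it is also comparable to $(I+\rho(r)^kL')^{-1}$. So $L'$ satisfies (c) for the scale function $\rho^k$.
\end{proof}

\begin{rem}\label{improve}
The last proof, with $k=1$ and $L'=L$, shows that \eqref{DG} always implies \eqref{contour}. Let $\rho$ be as in \cite{Ch16}, and put $\beta=\beta_1$ if $r<1$ and $\beta=\beta_2$ otherwise. Choosing $r/s=\max\{1,(cR/2r)^{1/(\beta-1)}\}$ in \eqref{contour} gives the decay $\exp(-c'(R/r)^{\beta/(\beta-1)})$ assumed in that paper.
\end{rem}

\begin{rem}
So far, \eqref{D} has only served to prove \eqref{approx}. Conversely, \eqref{contour} and the Hahn--Banach theorem give \eqref{approx}. Theorems \ref{main} and \ref{char} therefore hold without doubling, provided \eqref{DG} is replaced by \eqref{approx}.
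\end{rem}

\subsection{A counterexample for functions of $L$}
The operator $L=\partial_1^4+\partial_2^4$ on $\R^2$ satisfies \eqref{DG} with $\rho(r)=r^4$. It shows that Theorem \ref{main} cannot be obtained from functional calculus.

\begin{prop}
For this operator, every bounded function of $L$ with finite range is a multiple of the identity.
\end{prop}
\begin{proof}
By the Paley--Wiener theorem, the symbol extends to an entire function $g$ of exponential type on $\mathbb C^2$. It is bounded on $\R^2$ and constant on the real level curves of $\xi_1^4+\xi_2^4$. Hence $\xi_2^3\partial_1g=\xi_1^3\partial_2g$ on $\R^2$, and so on $\mathbb C^2$. It follows that $g$ is constant on each of the smooth connected complex curves $\xi_1^4+\xi_2^4=\lambda$, $\lambda\ne0$. In particular $g(i\xi,0)=g(\xi,0)$. Thus $g(\cdot,0)$ is of exponential type and bounded on both axes. By the Phragm\'en--Lindel\"of and Liouville theorems it is constant, and therefore so is $g$.
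\end{proof}

\section{Gaussian fields and smooth partitions on fractals}

\subsection{Gaussian fields}
\begin{proof}[Proof of Theorem \ref{gff}]
Take real operators $\Phi_j$ from Theorem \ref{main}, with $N>\max\{\alpha,\nu/(2\beta_1)\}$, and put $\Lambda_j=(I+\rho_jL)^N$. By \eqref{UE}, \eqref{D} and \eqref{rho},
\[
\norm{p_{u\rho_j}(x,\cdot)}^2=p_{2u\rho_j}(x,x)\lesssim(1+u^{-\nu/\beta_1})\,V(x,4^j)^{-1}.
\]
So the kernel of $\Lambda_j^{-1}$,
\[
k_j(x,\cdot)=\frac1{(N-1)!}\int_0^\infty u^{N-1}e^{-u}p_{u\rho_j}(x,\cdot)\,du,
\]
satisfies $\norm{k_j(x,\cdot)}^2\lesssim V(x,4^j)^{-1}$. By dominated convergence, $x\mapsto k_j(x,\cdot)$ is continuous with values in $L^2$. Define
\[
\phi_j(x,\cdot)=\rho_j^\alpha(\Lambda_j\Phi_j)^*k_j(x,\cdot).
\]
This is the kernel of $\rho_j^\alpha\Phi_j$. It is continuous in the same sense, and $\norm{\phi_j(x,\cdot)}^2\lesssim\rho_j^{2\alpha}/V(x,4^j)$. Since $\Phi_jf$ is continuous for all $f\in L^2$, the bound on the range of $\Phi_j$ shows that $\phi_j(x,\cdot)$ vanishes where $d(x,\cdot)>4^j$, for every $x$.

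Tested against a real function $f$, the field $X_j$ is $X_j(f)=W_j(\rho_j^\alpha\Phi_j^*f)$. These Gaussian variables are independent. If $f\in\operatorname{Im}L^\alpha$, their variances add up to $\norm{L^{-\alpha}f}^2$ by \eqref{green}. This is the last assertion of the theorem.
\end{proof}

\begin{rem}\label{optimal}
Consider a cable system with $V(x,r)\simeq r^D$ for $r\ge1$, and with two-sided sub-Gaussian estimates of exponent $2<\beta<D$. Its Green function is comparable to $(1+d(x,y))^{\beta-D}$. For $\alpha=1/2$, the series $\sum X_j(x)$ converges at each point, and its restriction to the vertices is the discrete Gaussian free field. The piece of range $r\ge1$ has variance $O(r^{\beta-D})$, whereas the theorem of \cite{Ba13} gives $O(r^{2(\beta-D)/\beta})$. Our exponent cannot be improved, because only pieces of range at least $r$ contribute to the covariance of two points at distance $r$.
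\end{rem}

\subsection{Smooth partitions}
\begin{proof}[Proof of Theorem \ref{part}]
Write $\widetilde L=\rho(r)L$ and $|u|_s=\norm{(I+\widetilde L)^su}$. For $n\ge0$, let $S_n=P_{2^{-n}\rho(r),\,r}$ and $F_n=S_n-e^{-2^{-n}\widetilde L}$. By Proposition \ref{smooth}, $S_n$ has range at most $r$, and for all integers $k,l\ge0$,
\begin{equation}\label{Fn}
\norm{\widetilde L^kF_n}\le C_{k,l}2^{-nl},\qquad\norm{(I+\widetilde L)^kS_n}\le C_k2^{nk}.
\end{equation}
Define
\[
w_0=u,\qquad w_{n+1}=(I-S_n)w_n,\qquad\chi_Eu=\sum_{n\ge0}S_n\one_Ew_n.
\]

Since $w_{n+1}=(I-e^{-2^{-n}\widetilde L})w_n-F_nw_n$, we have $\norm{w_n}\le\prod_i(1+\norm{F_i})\norm u\lesssim\norm u$. If $u\in\D(L^k)$, the same identity and \eqref{Fn} give $\norm{\widetilde L^kw_n}\lesssim|u|_k$, and
\[
\norm{\widetilde L^iw_{n+1}}\le2^{-n}\norm{\widetilde L^{i+1}w_n}+C2^{-nk}\norm u,\qquad0\le i<k.
\]
Downward induction on $i$ yields $\norm{\widetilde L^iw_n}\lesssim2^{-n(k-i)}|u|_k$. In particular $\norm{w_n}\lesssim2^{-nk}|u|_k$.

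Now let $0<s<k$ and $\epsilon=\min\{s,k-s\}$. For $i\ge0$, let $\Delta_i$ be the spectral projection of $I+\widetilde L$ for $[2^i,2^{i+1})$. The two bounds on the linear map $u\mapsto w_n$, and \eqref{Fn}, imply
\[
2^{ns}\norm{w_n}\lesssim\sum_i2^{-\epsilon|n-i|}\,2^{is}\norm{\Delta_iu},\qquad2^{is}\norm{\Delta_iS_n}\lesssim2^{-\epsilon|n-i|}\,2^{ns}.
\]
By Young's inequality for sequences, the series defining $\chi_Eu$ converges in $\D(L^s)$, and
\begin{equation}\label{chi}
|\chi_Eu|_s^2\lesssim\sum_n4^{ns}\norm{\one_Ew_n}^2\le\sum_n4^{ns}\norm{w_n}^2\lesssim|u|_s^2.
\end{equation}
This proves (2), and (1) holds term by term. Finally, $\chi_Mu=\sum_n(w_n-w_{n+1})=u$, and $E\mapsto\chi_Eu$ is countably additive by \eqref{chi} and dominated convergence. This proves (3).
\end{proof}

\section{The $H^p-L^p$ boundedness of Riesz transforms}
In this section $M$ is unbounded, \eqref{D} and \eqref{DG} hold, and $0<p\le2$. We put
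\[
\sigma_p=\frac\nu{\beta_1}\Big(\frac1{\min\{p,1\}}-\frac12\Big).
\]
It is convenient to write Theorem \ref{main} with a continuous parameter. For $4^j\le t<4^{j+1}$, let
\[
\Phi(t)=(\log4)^{-1/2}(\rho_j/\rho(t))^\alpha\Phi_j,\qquad\Theta(t)=(\rho(t)L)^\alpha\Phi(t).
\]
Then $\Phi(t)$ has range at most $t$, and $\norm{(I+\rho(t)L)^N\Phi(t)}\lesssim1$. The operators
\[
\Theta^*f(\cdot,t)=\Theta(t)^*f,\qquad\pi F=\int_0^\infty\Theta(t)F(\cdot,t)\,\frac{dt}t
\]
are bounded from $L^2$ to $T^2$ and from $T^2$ to $H^2(M)$ respectively, and $\pi\Theta^*f=f$ on $H^2(M)$.

We first show that the finite range formula describes the Hardy spaces of \cite{Ch16}.

\begin{thm}\label{hardy}
If $N>\alpha+\sigma_p$, then $\norm{\Theta^*f}_{T^p}\lesssim\norm f_{H^p_{L,\rho}}$ for $f\in H^2(M)$. If $\alpha>\sigma_p$, the reverse inequality holds.
\end{thm}

The proof uses a standard type of estimate on tent spaces, as in \cite{HLMMY11,Ch16}.

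\begin{lem}\label{transfer}
Let $\mathcal K$ be bounded on $T^2$, and given by $\mathcal KF(\cdot,s)=\int K_{s,t}F(\cdot,t)\,dt/t$ when $F$ is supported in a compact interval of $t$. Suppose that for some $\sigma>\sigma_p$ and $\gamma>0$,
\begin{align*}
\norm{K_{s,t}}&\lesssim(\rho(t)/\rho(s))^\sigma&&\text{if }t\le s,\\
\norm{\one_EK_{s,t}\one_{E'}}&\lesssim\rho(s)^\gamma\rho(t)^\sigma\rho(\delta)^{-\gamma-\sigma}&&\text{if }\delta=d(E,E')\ge2\max\{s,t\}.
\end{align*}
Then $\norm{\mathcal KF}_{T^p}\lesssim\norm F_{T^p}$ for $F\in T^p\cap T^2$.
\end{lem}
\begin{proof}
By Proposition \ref{tent}, it suffices to take $p\le1$ and to bound $\mathcal KA$ in $T^p$ for an atom $A$ attached to a ball $B=B(x_0,r)$. H\"older's inequality and the $T^2$ bound give $\int_{16B}(\mathcal A\mathcal KA)^p\lesssim1$.

Let $i\ge4$, $R=2^ir$, $\Omega_i=2^{i+1}B\setminus2^iB$ and $E=M\setminus B(x_0,7R/8)$. If $x\in\Omega_i$ and $s\le R/8$, then $B(x,s)\subset E$. Also $d(E,B)\ge R/2$. By the Cauchy--Schwarz inequality, $\int_0^r\rho(t)^\sigma\norm{A(\cdot,t)}\,dt/t\lesssim\rho(r)^\sigma\norm A_{T^2}$. Hence
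\begin{align*}
\int_{\Omega_i}(\mathcal A\mathcal KA)^2&\lesssim\int_{R/8}^\infty\norm{\mathcal KA(\cdot,s)}^2\frac{ds}s+\int_0^{R/8}\norm{\one_E\mathcal KA(\cdot,s)}^2\frac{ds}s\\
&\lesssim\Big(\frac{\rho(r)}{\rho(R)}\Big)^{2\sigma}\norm A_{T^2}^2\le2^{-2i\beta_1\sigma}\mu(B)^{1-2/p}.
\end{align*}
By H\"older's inequality and \eqref{D}, $\int_{\Omega_i}(\mathcal A\mathcal KA)^p\lesssim2^{-ip\beta_1(\sigma-\sigma_p)}$. These bounds are summable in $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
Choose $\sigma$ with $\sigma_p<\sigma\le N-\alpha$. For $f\in H^2(M)$, the spectral theorem gives
\[
f=\int_0^\infty b(t)(\rho(t)L)^\sigma e^{-\rho(t)L}Qf(\cdot,t)\,\frac{dt}t,\qquad b(t)=c_\sigma\frac{t\rho'(t)}{\rho(t)}\simeq1.
\]
Thus $\Theta^*f=\mathcal KQf$, where $\mathcal K$ is bounded on $T^2$ and
\[
K_{s,t}=b(t)\,\rho(s)^\alpha\rho(t)^\sigma\,\Phi(s)^*L^{\alpha+\sigma}e^{-\rho(t)L}.
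\]
The first hypothesis of Lemma \ref{transfer} holds because $\norm{(\rho(s)L)^{\alpha+\sigma}\Phi(s)}\lesssim1$. The second one holds with $\gamma=\alpha$, by Corollary \ref{frac} and because $\Phi(s)^*$ has range at most $s$. This proves the first inequality.

For the second, write $Qf=\mathcal K\Theta^*f$ with $\mathcal K=Q\pi$. Now
\[
K_{s,t}=\rho(s)\rho(t)^\alpha L^{1+\alpha}e^{-\rho(s)L}\Phi(t).
\]
By the spectral theorem, Corollary \ref{frac} and the finite range of $\Phi(t)$, Lemma \ref{transfer} applies with $\sigma=\alpha$ and $\gamma=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz}]
Let $\mathcal R=\mathsf DL^{-\alpha}$. Apply Theorem \ref{main} with the same $\alpha$ and with $N>\alpha+\sigma_p$. The operator
\[
\mathcal R\,\Theta(t)=\rho(t)^\alpha\,\mathsf D\,\Phi(t)
\]
has range at most $t$, even though $\mathcal R$ and $\Theta(t)$ need not have finite range.

Let $p\le1$, and let $A$ be a $T^p$-atom attached to a ball $B$. Then $\mathcal R\pi A$ vanishes outside $3B$, and $\norm{\mathcal R\pi A}\lesssim\mu(B)^{1/2-1/p}$. H\"older's inequality gives $\norm{\mathcal R\pi A}_p\lesssim1$. By Proposition \ref{tent}, $\norm{\mathcal R\pi F}_p\lesssim\norm F_{T^p}$ on $T^p\cap T^2$, first for $p\le1$ and then, by interpolation, for $1<p\le2$. For $f\in H^2(M)$, Theorem \ref{hardy} now yields
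\[
\norm{\mathcal Rf}_p=\norm{\mathcal R\pi\Theta^*f}_p\lesssim\norm{\Theta^*f}_{T^p}\lesssim\norm f_{H^p_{L,\rho}},
\]
and the estimate extends to the completion.
\end{proof}

\end{document}
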